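\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Gaussian Bosonic Quantum Cellular Automata]{Classification of Gaussian Bosonic \\ Quantum Cellular Automata in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussian quantum cellular automata for bosonic modes on~$\Z^d$ are classified up to Gaussian circuits, without assuming translation invariance. The classes form an infinite cyclic group if~$d=1$ or~$d \equiv 3 \bmod 4$, and the trivial group otherwise. A winding number is shown to be a complete invariant, and its possible values are determined. It follows that every approximately local Gaussian automaton is stably a limit of strictly local ones if and only if~$d$ is even or~$d \leq 3$.
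\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A {\em{quantum cellular automaton}} is a reversible evolution of a lattice system which moves observables only by a bounded distance (see~\cite{sw} or the review~\cite{farrelly}). The basic structural problem is to decide which automata are circuits of local gates. For spin systems, it was solved in one and two dimensions in~\cite{gnvw, fh}, and new phenomena in three dimensions were found in~\cite{hfh}. Clifford automata have been classified in all dimensions, in~\cite{haah} under translation invariance and in~\cite{yang} without it. For lattices of harmonic oscillators, the natural counterpart of a Clifford automaton is a {\em{Gaussian}} automaton, which acts linearly on positions and momenta. Translation invariant Gaussian chains were analyzed in~\cite{kw}, and translation invariant Gaussian operations with decaying tails were classified up to homotopy in~\cite{gg}.

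In the present paper we classify Gaussian bosonic automata up to Gaussian circuits in every dimension~$d$, assuming no symmetry. The invariant is a {\em{winding number}}~$w$, obtained from the polar decomposition of the automaton. We prove that two automata differ by a circuit precisely if their winding numbers agree, and that the values taken by~$w$ are
\[ \Z \;\; \text{if~$d=1$}\:, \qquad 2^{(d-3)/2}\,\Z \;\; \text{if~$d \equiv 3 \bmod 4$}\:, \qquad 0 \;\; \text{otherwise} \]
(Theorem~\ref{thmmain}). In three dimensions, the generator needs only two modes per site. If tails are allowed, on the other hand, every integer occurs in every odd dimension. Comparing the two answers settles the Gaussian bosonic case of two further questions. The first is whether an approximately local automaton can be approximated by strictly local ones, as proved for spin chains in~\cite{rww}. We find that this holds for~$d \leq 4$ and fails in every odd dimension~$d \geq 5$ (Theorem~\ref{thmapprox}). The second is which automata are generated by local Hamiltonians (see~\cite{zffm}). We find that a strictly local automaton is generated by approximately local quadratic Hamiltonians only if it is already a circuit (Corollary~\ref{corham}).

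In order to put these results into context, we point out which ideas are classical. Passing back and forth between forms and their isometries while lowering the dimension goes back to Novikov and Ranicki~\cite{novikov, ranicki}. It was brought into the theory of automata by Haah~\cite{haah}, and its non-periodic version is used in~\cite{yang}. These algebraic theories do not involve operator norms. For oscillators, however, the squeezing of the gates must be bounded uniformly over the lattice, because otherwise there is no winding number. We therefore carry out the reduction directly for bounded operators, by formulas explicit enough to follow the winding number through each step. The resulting powers of two are of the kind known from the signature operator~\cite{rw}. Throughout, all gates are Gaussian, and finitely many ancillary modes may be added at each site, with no uniform bound on their number.

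The paper is organized as follows. Section~\ref{secprelim} introduces the setting and states the results which we quote from $K$-theory. In Section~\ref{secforms} it is shown that the automata are generated, up to circuits and point transformations, by a single explicit example. The winding number is defined and computed for this example in Section~\ref{secwind}. In Section~\ref{secclass} we deduce the classification and its consequences.

\section{Preliminaries} \label{secprelim}
This section fixes our notation and collects the external results used later on.

\subsection{Lattice Systems and Local Operators}
A {\em{system}}~$E$ on~$\Z^d$ assigns to every site~$x$ a finite-dimensional real Euclidean space~$E_x$. The dimensions may vanish and need not be bounded. We also write~$E$ for the Hilbert space direct sum of the~$E_x$. An operator between two systems is {\em{local}} if it is bounded and if its matrix blocks vanish between sites whose distance exceeds some finite {\em{range}}. A norm limit of local operators is {\em{approximately local}}. An operator is {\em{block diagonal}} if it respects a partition of~$\Z^d$ into sets of uniformly bounded diameter.

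We note that every symmetric local operator~$\beta$ is a finite sum of symmetric block diagonal ones. Indeed, tile~$\Z^d$ by cubes larger than the range of~$\beta$, color the cubes by their position modulo three, and let~$\Pi_c$ be the projection to the color~$c$. A cube touches exactly one cube of each other color. Hence the operators~$\Pi_c \beta \Pi_c$ and~$\Pi_c \beta \Pi_{c'} + \Pi_{c'} \beta \Pi_c$ are block diagonal.

A {\em{module}}~$M$ is the image of a local idempotent~$P$. Its dual~$M^*$ is the image of the transpose~$P^T$. Maps between modules are always restrictions of local operators. In particular, an isomorphism has a local inverse, and a {\em{summand}} has a local projection. We denote the first coordinate on~$\Z^d$ by~$t$. A module supported in a slab~$a \leq t \leq b$ can be regarded as a module on~$\Z^{d-1}$ by forgetting~$t$. Conversely, if~$M$ is a module on~$\Z^{d-1}$, then~$M_t$ denotes a copy of it placed at~$t$.

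\subsection{Gaussian Automata and Circuits}
The phase space of a system~$E$ is~$E \oplus E$ with the symplectic form
\[ \big( (u,p), (u',p') \big) \mapsto \la u, p' \ra - \la p, u' \ra \:. \]
\begin{Def}
A {\bf{Gaussian automaton}} is an invertible local operator on~$E \oplus E$ which preserves the symplectic form. A block diagonal automaton is a {\bf{layer}}, and a finite product of layers is a {\bf{circuit}}.
\end{Def} \noindent
The inverse of an automaton is its symplectic adjoint and is therefore local. An automaton acts on the Weyl operators of finitely supported vectors, and a layer acts by Gaussian unitaries on disjoint bounded regions. We disregard displacements, because they act site by site.

\begin{Lemma}
The circuits form a normal subgroup of the group of automata.
\end{Lemma}
\begin{proof}
Let~$A$ be a layer, and let~$S$ and~$S^{-1}$ have range at most~$R$. Color the blocks of~$A$ with finitely many colors such that distinct blocks of the same color are more than~$2R$ apart. Then~$A$ is the product of the layers~$A_c$ acting only on the blocks of color~$c$. The operator~$S A_c S^{-1} - 1$ is a sum of terms supported in the disjoint $R$-neighborhoods of these blocks. Thus~$S A_c S^{-1}$ is a layer.
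\end{proof}

Adding {\em{ancillas}} means enlarging the spaces~$E_x$ and extending~$S$ by the identity. A statement holds {\em{stably}} if it holds after adding ancillas. We denote by~$\G_d$ the direct limit, over all systems on~$\Z^d$, of the groups of automata modulo circuits. Exchanging two copies of a system is a layer. Hence~$S \oplus 1$ and~$1 \oplus S$ have the same class. It follows that~$\G_d$ is abelian and that~$[SS'] = [S \oplus S'] = [S]+[S']$.

\subsection{Results from $K$-Theory}
Let~$\A_d$ be the additive category of systems on~$\Z^d$ and local operators. We recall that~$K_0(\A_d)$ is the Grothendieck group of the modules, and that~$K_1(\A_d)$ is the abelian group generated by the automorphisms of systems, modulo conjugation and additivity under products and direct sums. The next statement is the theorem of Pedersen and Weibel~\cite{pw}, in a version for bounded operators.

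\begin{Prp} \label{prpK}
For any two modules~$M, M'$ on~$\Z^d$ with~$d \geq 1$ there is a system~$F$ with~$M \oplus F \cong M' \oplus F$. Moreover, $K_1(\A_1) \cong \Z$ and~$K_1(\A_d)=0$ for~$d \geq 2$.
\end{Prp}
\begin{proof}
We use the theorem that a Karoubi filtration of an additive category by a full subcategory gives a long exact sequence relating the non-connective $K$-groups of the subcategory, the category and the quotient (see~\cite{pw} and~\cite[Section~1]{cp}). Let~$\A^-$, $\A^+$ and~$\A^0$ consist of the systems supported in some half-space~$t \leq a$, in some half-space~$t \geq a$, and in some slab, respectively. The decompositions~$E = E_{t \leq j} \oplus E_{t>j}$ make~$\A^- \subset \A_d$ and~$\A^0 \subset \A^+$ Karoubi filtrations, and the two quotients are equivalent. On~$\A^+$, let~$E^\infty$ be the direct sum of the translates of~$E$ by~$0,1,2,\ldots$ in the $t$-direction. This is again a system, and the construction preserves norms and ranges of operators. Since~$E \oplus E^\infty \cong E^\infty$ naturally, all $K$-groups of~$\A^+$ vanish. The same holds for~$\A^-$. As~$\A^0$ is equivalent to~$\A_{d-1}$, we obtain
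\[ K_i(\A_d) \cong K_{i-1}(\A_{d-1}) \cong \cdots \cong K_{i-d}(\R) \:. \]
Finally, $K_0(\R)=\Z$, and the negative $K$-groups of a field vanish.
\end{proof}

The second result is due to Karoubi (for a short proof see~\cite{ojanguren}).
\begin{Thm} {\bf{(homotopy invariance)}} \label{thmkaroubi}
Let~$\mathcal{R}$ be a ring with involution in which~$2$ is invertible, and let~$\eps = \pm 1$. Then the inclusion~$\mathcal{R} \subset \mathcal{R}[s]$ induces an isomorphism of the Witt groups of nonsingular $\eps$-hermitian forms.
\end{Thm}

The third result concerns the {\em{Roe algebra}}~$\mathfrak{A}_d$, the norm closure of the bounded operators of finite range on~$\ell^2(\Z^d) \otimes \ell^2(\mathbb{N})$ whose matrix blocks are compact. For a $K$-theory class~$\xi$ on the torus~$\T^d$ we write~$\int \xi$ for the integral of the top degree part of its Chern character. This is an integer.
\begin{Thm} \label{thmroe}
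The group~$K_1(\mathfrak{A}_d)$ is zero for even~$d$ and isomorphic to~$\Z$ for odd~$d$. For odd~$d$, the isomorphism can be chosen such that a translation invariant unitary with continuous symbol~$\hat{U} : \T^d \rightarrow \mathrm{U}(m)$ is mapped to~$\int [\hat{U}]$. Every integer arises from such a symbol.
\end{Thm} \noindent
We refer to~\cite{hry} for the computation of the group and to~\cite{em} for the translation invariant case.

\section{Local Forms and Their Isometries} \label{secforms}
In this section we construct generators of~$\G_d$ by induction on the dimension. The induction alternates between forms and isometries, and it involves symmetric as well as antisymmetric forms.

\subsection{The Groups of Forms and of Isometries}
Let~$\eps = \pm 1$. An {\em{$\eps$-form}} is a module~$M$ with an isomorphism~$\varphi : M \rightarrow M^*$ satisfying~$\varphi^T = \eps \varphi$. We write~$\varphi(f,f') = \la f, \varphi f' \ra$. An {\em{isometry}} is an isomorphism which preserves the forms. The {\em{hyperbolic form}}~$H^\eps(M)$ is the module~$M \oplus M^*$ with
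\[ \big( (u,p), (u',p') \big) \mapsto \la u, p' \ra + \eps\, \la p, u' \ra \:. \]
Thus the automata are the isometries of the forms~$H^{-}(E)$. A summand~$I$ is {\em{isotropic}} if~$I \subset I^\perp$, and {\em{Lagrangian}} if~$I = I^\perp$.

\begin{Lemma} \label{lemmareduce}
If~$I$ is an isotropic summand of an $\eps$-form~$M$, then~$M$ is isometric to~$H^\eps(I) \oplus N$, where~$N$ is any complementary summand of~$I$ in~$I^\perp$.
\end{Lemma}
\begin{proof}
The map~$M \rightarrow I^*$, $f \mapsto \varphi(\,.\,,f)|_I$, has a local right inverse~$s$. Define~$j : I^* \rightarrow I$ by~$\la jp, p' \ra = \varphi(sp, sp')$. Then~$s - j/2$ is a right inverse with isotropic image, so that~$(u,p) \mapsto u + (s-j/2)p$ embeds~$H^\eps(I)$ isometrically. The orthogonal complement of the image is a complement of~$I$ in~$I^\perp$, and all such complements are isometric.
\end{proof} \noindent
In particular, there is the isometry
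\begin{equation} \label{double}
\varphi \oplus (-\varphi) \rightarrow H^\eps(M) \:, \qquad (a,b) \mapsto \Big( a+b,\; \tfrac{1}{2}\, \varphi\,(a-b) \Big) \:.
\end{equation}
Hence every $\eps$-form is an orthogonal summand of~$H^\eps(E)$ for some system~$E$.

There are three elementary types of isometries of~$H^\eps(E)$:
\begin{align*}
&\text{\em{point transformations}} && (u,p) \mapsto \big(au, (a^T)^{-1} p \big) && \text{with~$a$ an automorphism of~$E$} \\
&\text{\em{shears}} && (u,p) \mapsto (u + \beta p,\, p) && \text{with~$\beta^T = -\eps \beta$} \\
&\text{the {\em{flip}}} && (u,p) \mapsto (p,\, \eps u) \:.
\end{align*}

\begin{Def}
The {\bf{Witt group}}~$W^\eps_d$ is the abelian group generated by the isometry classes of $\eps$-forms on~$\Z^d$, with the relations~$[M \oplus M'] = [M]+[M']$ and~$[H^\eps(M)]=0$.

The group~$U^\eps_d$ is the abelian group generated by the isometries~$g$ of $\eps$-forms on~$\Z^d$ to themselves, with the relations
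\[ [gh] = [g]+[h] \:, \qquad [g \oplus h] = [g]+[h] \:, \qquad [kgk^{-1}] = [g] \]
(where~$k$ is an isometry between two forms), together with~$[g]=0$ if~$g$ is a flip or maps a Lagrangian onto itself.
\end{Def}

\begin{Lemma} \label{lemmaextend}
Let~$f$ assign an element of an abelian group to every isometry of the forms~$H^\eps(E)$. Assume that~$f(gh)=f(g)+f(h)$ and~$f(g \oplus 1) = f(1 \oplus g) = f(g)$, and that~$f$ vanishes on point transformations, shears and flips. Then~$f$ induces a homomorphism on~$U^\eps_d$.
\end{Lemma}
\begin{proof}
Given an isometry~$g$ of~$M$, choose an isometry~$M \oplus M_1 \cong H^\eps(E_1)$, and apply~$f$ to the isometry~$g_1$ corresponding to~$g \oplus 1$. For a second choice, the isometries~$g_1 \oplus 1$ and~$1 \oplus g_2$ of~$H^\eps(E_1 \oplus E_2)$ are conjugate by the exchange of the two copies of~$M$. Thus the result is well defined, and the first three relations follow. If~$g$ preserves a Lagrangian~$\Lambda$, then~$M \cong H^\eps(\Lambda)$ by Lemma~\ref{lemmareduce}. Writing~$\Lambda \oplus \Lambda' = E$ and taking~$M_1 = H^\eps(\Lambda')$, the isometry~$g_1$ preserves~$E \oplus 0$. It is therefore the product of a point transformation and a shear.
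\end{proof}

For~$\eps=-1$, the flip is a layer. A shear is a circuit, because~$\beta$ is a finite sum of symmetric block diagonal operators. Let~$\mathcal{P}_d \subset \G_d$ be the subgroup generated by the point transformations. Lemma~\ref{lemmaextend} gives the first of the two surjections
\begin{equation} \label{surj}
U^-_d \longrightarrow \G_d / \mathcal{P}_d \qquad \text{and} \qquad K_1(\A_d) \longrightarrow \mathcal{P}_d \:,
\end{equation}
and the second one sends~$a$ to its point transformation.

\begin{Lemma} \label{lemmazero}
The group~$W^+_0$ is generated by a positive form on~$\R$, whereas~$W^-_0$, $U^+_0$ and~$U^-_0$ are trivial.
\end{Lemma}
\begin{proof}
The statements on forms are linear algebra. The real symplectic group is generated by the shears and the flip. The orthogonal groups are generated by reflections, whose classes are those of~$-1$ on a positive or a negative line. Denote these classes by~$r_+$ and~$r_-$. On~$H^+(\R)$, the flip has class~$r_-$, and~$-1$ has class~$r_+ + r_-$ and preserves a Lagrangian. Hence~$r_\pm=0$.
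\end{proof}

\subsection{Forms and Isometries on Half-Spaces}
From now on~$d \geq 1$. By a half-space we mean a set~$t \geq a$ or~$t \leq a$.

\begin{Lemma} \label{lemmaswindle}
An $\eps$-form supported in a half-space has class zero in~$W^\eps_d$, and each of its isometries has class zero in~$U^\eps_d$.
\end{Lemma}
\begin{proof}
Let~$M^\infty$ be the direct sum of all translates of~$M$ into the half-space, as in the proof of Proposition~\ref{prpK}, and let~$g^\infty$ act by~$g$ on each summand. Translation by one site gives an isometry~$M \oplus M^\infty \cong M^\infty$ which intertwines~$g \oplus g^\infty$ and~$g^\infty$.
\end{proof}

\begin{Lemma} \label{lemmagerm}
Let~$\varphi, \varphi'$ be $\eps$-forms on systems~$E, E'$. If the systems and the matrix blocks of the forms agree on a half-space, then~$[\varphi]=[\varphi']$ in~$W^\eps_d$.
\end{Lemma}
\begin{proof}
By symmetry, let the half-space be~$t \leq 0$. Let~$R$ bound the ranges of~$\varphi$, $\varphi'$ and~$\varphi^{-1}$. The pairs~$(f,f)$ supported in~$t \leq 0$ form an isotropic summand~$I$ of~$\varphi \oplus (-\varphi')$. If~$(f,f') \in I^\perp$, then~$\varphi f = \varphi' f'$ on~$t \leq 0$. Let~$h$ be the restriction of~$f-f'$ to this half-space. Then~$\varphi h$ vanishes for~$t \leq -R$, and hence~$h$ vanishes for~$t \leq -2R$. Therefore, the complement
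\[ N = \{ (f,f') \in I^\perp \:|\: f=0 \text{ on } t \leq 0 \} \]
of~$I$ in~$I^\perp$ is supported in~$t>-2R$. Lemmas~\ref{lemmareduce} and~\ref{lemmaswindle} give~$[\varphi]-[\varphi'] = [N]=0$.
\end{proof}

\subsection{From Forms to Isometries}
For an $\eps$-form~$M$ on~$\Z^{d-1}$, let~$\tau(M)$ be the isometry of the orthogonal sum~$\bigoplus_{t \in \Z} M_t$ which moves~$M_t$ to~$M_{t+1}$. If~$M$ is hyperbolic, then~$\tau(M)$ preserves a Lagrangian. We thus obtain a homomorphism~$\tau : W^\eps_{d-1} \rightarrow U^\eps_d$.

\begin{Prp} \label{prptau}
The homomorphism~$\tau$ is surjective.
\end{Prp}
\begin{proof}
It suffices to consider an isometry~$g$ of~$V = H^\eps(E)$. We indicate restrictions in~$t$ by subscripts, noting that disjoint regions are orthogonal. Let~$R$ bound the ranges of~$g$ and~$g^{-1}$. If~$\Pi$ is the projection to~$V_{>0}$, then~$g \Pi g^{-1}$ is the identity on~$V_{>R}$ and zero on~$V_{\leq -R}$. Being orthogonal for the form, it decomposes the remaining slab into two $\eps$-forms,
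\[ V_{(-R,R]} = B \oplus B' \qquad \text{with} \qquad g V_{>0} = B \oplus V_{>R} \:. \]
Set~$C = V_{(0,R]}$. We regard~$B$ and~$C$ as forms on~$\Z^{d-1}$ and consider
\[ g' = g \oplus \tau(B) \oplus \tau(C)^{-1} \qquad \text{on} \qquad V' = V \oplus \bigoplus\nolimits_t B_t \oplus \bigoplus\nolimits_t C_t \:. \]
The subspaces~$g' V'_{>0}$ and~$V'_{>0}$ differ only within~$Y = V_{(-R,R]} \oplus B_1 \oplus C_0$. There they are the first summands of the two orthogonal decompositions
\[ Y = (B \oplus C_0) \oplus (B' \oplus B_1) = (C \oplus B_1) \oplus (V_{(-R,0]} \oplus C_0) \:. \]
The first summands are isometric to each other, and both second summands are isometric to~$V_{(-R,R]}$. Hence there is an isometry~$k$ of~$Y$, extended by the identity, such that~$kg'$ preserves~$V'_{>0}$. Then it also preserves the orthogonal complement~$V'_{\leq 0}$. By Lemma~\ref{lemmaswindle}, both~$k$ and~$kg'$ have class zero. We conclude that~$[g] = \tau([C]-[B])$.
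\end{proof}

\subsection{From Isometries to Forms}
Let~$E$ be a system on~$\Z^{d-1}$, and denote the form of~$H^{-\eps}(E)$ by
\[ \sigma \big( (u,p), (u',p') \big) = \la u, p' \ra - \eps\, \la p, u' \ra \:. \]
A {\em{splitting}} is a local operator~$X$ on~$E \oplus E$ with~$X^2=1$ and~$\sigma(XZ, Z') = -\sigma(Z, XZ')$. Equivalently, the projections~$P_\pm = (1 \pm X)/2$ decompose~$E \oplus E$ into two isotropic summands~$\Lambda_\pm$. The standard splitting is~$X_0(u,p) = (u,-p)$.

Our idea is to write down the discrete action of a chain whose links impose the boundary conditions~$\Lambda_-$ and~$\Lambda_+$ at their two ends. A link has the variables~$f = (u,v,\tilde{u}) \in E^3$. Setting~$m = (u+\tilde{u}, v)$, we define its action as the $\eps$-symmetric bilinear form
\begin{equation} \label{Qdef}
\la f, Q f' \ra = \frac{1}{2} \Big( \la v, \tilde{u}' - u' \ra + \eps\, \la \tilde{u}-u, v' \ra + \eps\, \sigma(m, X m') \Big) \:.
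\end{equation}
The {\em{boundary data}} of~$f$ are
\[ Z = \big( u,\, -\eps\, (Qf)_u \big) \qquad \text{and} \qquad \tilde{Z} = \big( \tilde{u},\, \eps\, (Qf)_{\tilde{u}} \big) \:. \]

\begin{Lemma} \label{lemmalink}
Given~$r \in E$, the boundary data map the solutions of~$(Qf)_v = r$ bijectively to the pairs~$(Z, \tilde{Z})$ with
\begin{equation} \label{link}
P_+ Z = -P_+ (r,0) \qquad \text{and} \qquad P_- \tilde{Z} = P_- (r,0) \:.
\end{equation}
The inverse is determined by~$u = Z_1$, $\tilde{u} = \tilde{Z}_1$ and~$v = Z_2 + \tilde{Z}_2$.
\end{Lemma}
\begin{proof}
Writing~$Xm = (y_1, y_2)$, one reads off from~\eqref{Qdef} that
\[ (Qf)_v = \tfrac{1}{2}\, (\tilde{u}-u-y_1) \:, \qquad Z_2 = \tfrac{1}{2}\, (v-y_2) \:, \qquad \tilde{Z}_2 = \tfrac{1}{2}\, (v+y_2) \:. \]
Thus~$Z+\tilde{Z}=m$, and the equation~$(Qf)_v=r$ gives
\begin{equation} \label{midpoint}
\tilde{Z}-Z = X (Z + \tilde{Z}) + (2r,0) \:,
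\end{equation}
which is equivalent to~\eqref{link}. Conversely, define~$f$ from a solution of~\eqref{midpoint} as in the statement. Then~$m = Z+\tilde{Z}$. The second component of~\eqref{midpoint} shows that~$Z, \tilde{Z}$ are the boundary data of~$f$, and the first component yields~$(Qf)_v=r$.
\end{proof}

We now place two copies of~$E$, with variables~$u_t$ and~$v_t$, at every~$t \in \Z$. Let~$\Sigma(X)$ be the sum of the forms~\eqref{Qdef} over all links~$f_t = (u_t, v_t, u_{t+1})$.

\begin{Lemma} \label{lemmachain}
The operator~$\Sigma(X)$ has a local inverse, which depends polynomially on~$X$. Thus~$\Sigma(X)$ is an $\eps$-form on~$\Z^d$.
\end{Lemma}
\begin{proof}
Consider the equation~$\Sigma(X)(u,v) = (\rho, r)$. By Lemma~\ref{lemmalink}, its $v$-components prescribe~$P_+ Z_t$ and~$P_- \tilde{Z}_t$ in terms of~$r_t$ and leave~$P_- Z_t$ and~$P_+ \tilde{Z}_t$ free. The $u$-components, together with the condition that neighboring links share the variable~$u_t$, read
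\begin{equation} \label{junction}
\tilde{Z}_{t-1} - Z_t = (0, \eps \rho_t) \:.
\end{equation}
Applying~$P_+$ and~$P_-$ determines~$P_+ \tilde{Z}_{t-1}$ and~$P_- Z_t$. Hence there is a unique solution. It is obtained from the neighboring values of~$\rho$ and~$r$ by fixed polynomials in~$X$.
\end{proof}

\begin{Prp}
Setting~$\Sigma[g] = [\Sigma(g X_0 g^{-1})]$ defines a homomorphism
\[ \Sigma \::\: U^{-\eps}_{d-1} \rightarrow W^\eps_d \:. \]
\end{Prp}
\begin{proof}
We verify the assumptions of Lemma~\ref{lemmaextend} for~$f(g) = [\Sigma(g X_0 g^{-1})]$. Clearly, $f$ is additive under direct sums. The forms~$\Sigma(\pm X_0)$ pair the $u$-variables only with the $v$-variables and are thus hyperbolic. Hence~$f$ vanishes on point transformations and flips, and~$f(g \oplus 1) = f(1 \oplus g) = f(g)$.

Let~$g_s$ be a family of isometries which is polynomial in~$s$. The inverse~$g_s^{-1}$ is the adjoint with respect to~$\sigma$ and is also polynomial. By Lemma~\ref{lemmachain}, $\Sigma(g_s X_0 g_s^{-1})$ is then a nonsingular form over~$\mathcal{R}[s]$, where~$\mathcal{R}$ is the ring of local operators on the underlying system. Finitely generated projective $\mathcal{R}$-modules correspond to modules in our sense. Therefore, Theorem~\ref{thmkaroubi} gives~$f(g_0)=f(g_1)$. Scaling~$\beta$ by~$s$, we see that~$f$ vanishes on shears.

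It remains to prove multiplicativity. The rotation by~$\pi/2$ in~$\mathrm{SL}(2,\R)$ is a product of elementary matrices, so it is joined to the identity by a polynomial path. This path acts on~$H^{-\eps}(E \oplus E)$ by point transformations~$r_s$. The polynomial family
\[ (g \oplus h)\, (h \oplus 1)\: r_s\: (h^{-1} \oplus 1)\: r_s^{-1} \]
joins~$g \oplus h$ to~$gh \oplus 1$. Hence~$f(gh) = f(g)+f(h)$.
\end{proof}

\begin{Prp} {\bf{(cutting and gluing)}} \label{prpsigma}
The homomorphism~$\Sigma$ is surjective.
\end{Prp}
\begin{proof}
By Proposition~\ref{prpK}, after adding a hyperbolic form we may assume that the given $\eps$-form~$\varphi$ is defined on a system. We decompose this system as~$E_- \oplus E \oplus E_+$, where~$E$ is the slab~$|t| \leq R$ and~$R$ is the range of~$\varphi$. The three components of a vector are indicated by the subscripts~$-,0,+$. Let~$\varphi_L$ be the compression of~$\varphi$ to~$E_- \oplus E$. Then~$\varphi_R = \varphi - \varphi_L$ acts on~$E \oplus E_+$.

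We first construct a splitting of~$H^{-\eps}(E)$. Let~$\Lambda_+$ and~$\Lambda_-$ be the spaces of boundary data of the solutions on the left and on the right,
\begin{align*}
\Lambda_+ &= \big\{ \big( (f_L)_0,\, \eps\, (\varphi_L f_L)_0 \big) \:\big|\: f_L \in E_- \oplus E,\; (\varphi_L f_L)_- = 0 \big\} \\
\Lambda_- &= \big\{ \big( (f_R)_0,\, -\eps\, (\varphi_R f_R)_0 \big) \:\big|\: f_R \in E \oplus E_+,\; (\varphi_R f_R)_+ = 0 \big\} \:.
\end{align*}
On the data of two left solutions, $\sigma$ takes the value~$\eps \varphi_L(f_L, f_L') - \varphi_L(f_L', f_L) = 0$. Thus~$\Lambda_+$ is isotropic, and similarly so is~$\Lambda_-$. Now let~$(u,p) \in E \oplus E$. The pairs~$(f_L, f_R)$ with~$(f_L)_0 - (f_R)_0 = u$ correspond bijectively to the vectors~$f = f_L + (f_R)_+$. Since~$\varphi_R f_R = \varphi_R f - \varphi_R u$, such a pair consists of solutions whose data differ by~$(u,p)$ if and only if
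\[ \varphi f = \eps p + \varphi_R u \:. \]
This equation has a unique solution, which depends locally on~$(u,p)$ and is supported in a slab. Consequently, $E \oplus E = \Lambda_+ \oplus \Lambda_-$ with local projections, and a left solution is a local function of its boundary data. Let~$X$ be the resulting splitting.

Next, we attach the links~$f_t$ with~$t \geq 0$ to the right of the slab, taking for~$u_0$ the slab component of~$f_L$. Let~$\varphi'$ be the sum of~$\varphi_L$ and the forms~\eqref{Qdef} of these links. We claim that~$\varphi'$ has a local inverse. Given~$r_- \in E_-$, the restriction of~$\varphi^{-1} r_-$ to~$E_- \oplus E$ is a particular solution of~$(\varphi_L f_L)_- = r_-$, and it depends locally on~$r_-$. Denote the boundary data of the general solution by~$\tilde{Z}_{-1}$. Then~$P_- \tilde{Z}_{-1}$ is prescribed by~$r_-$, whereas~$P_+ \tilde{Z}_{-1}$ is free and determines~$f_L$. The remaining equations are~\eqref{link} and~\eqref{junction} for~$t \geq 0$. They are solved uniquely and locally as in Lemma~\ref{lemmachain}, proving the claim.

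The form~$\varphi'$ agrees with~$\varphi$ on a left half-space and with a translate of~$\Sigma(X)$ on a right half-space. Applying Lemma~\ref{lemmagerm} twice, we obtain~$[\varphi] = [\Sigma(X)]$.

Finally, there is a system~$F$ on~$\Z^{d-1}$ with~$E \oplus F \cong \Lambda_+ \oplus F$. This follows from Proposition~\ref{prpK} if~$d \geq 2$, and by counting dimensions if~$d=1$. Since~$\sigma$ identifies~$\Lambda_-$ with the dual of~$\Lambda_+$, this isomorphism extends to an isometry~$g$ of~$H^{-\eps}(E \oplus F)$ with~$g X_0 g^{-1} = X \oplus X_0$. Hence~$[\varphi] = \Sigma[g]$.
\end{proof}

\subsection{The Generators}
Starting from the form~$\psi_0(a,a') = 2aa'$ on~$\R$, we define inductively
\begin{equation} \label{generators}
g_{2j+1} = \tau(\psi_{2j}) \oplus 1 \qquad \text{and} \qquad \psi_{2j+2} = \Sigma \big( g_{2j+1}\, X_0\, g_{2j+1}^{-1} \big) \:.
\end{equation}
Here the identity acts on~$\bigoplus_t (-\psi_{2j})_t$, and~$g_{2j+1}$ is regarded as an isometry of a hyperbolic form via~\eqref{double}. All these objects are translation invariant, and~$\psi_{2j}$ is a $(-1)^j$-form. In particular, $g_d$ is an automaton if~$d \equiv 3 \bmod 4$.

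\begin{Prp} \label{prpcyclic}
If~$d \equiv 3 \bmod 4$, the group~$U^-_d$ is generated by~$[g_d]$. Otherwise it is trivial.
\end{Prp}
\begin{proof}
Propositions~\ref{prptau} and~\ref{prpsigma} give a chain of surjections
\[ \cdots \longrightarrow U^-_{d-4} \overset{\Sigma}{\longrightarrow} W^+_{d-3} \overset{\tau}{\longrightarrow} U^+_{d-2} \overset{\Sigma}{\longrightarrow} W^-_{d-1} \overset{\tau}{\longrightarrow} U^-_d \:. \]
For~$d \equiv 0,1,2,3 \bmod 4$, it begins with~$U^-_0$, $W^-_0$, $U^+_0$ and~$W^+_0$, respectively. Now apply Lemma~\ref{lemmazero}.
\end{proof}

\section{The Winding Number} \label{secwind}
So far we have only found generators. In this section we construct an invariant which shows that they have infinite order.

\subsection{Construction of the Invariant}
An {\em{approximately local automaton}} is an invertible, approximately local operator on~$E \oplus E$ which preserves the symplectic form. We identify~$E \oplus E$ with~$E \otimes \C$ via~$(u,p) \mapsto u+ip$ and denote multiplication by~$i$ by~$J$. If~$A$ is symmetric and approximately local, then~$e^{JA}$ is the time evolution of the quadratic Hamiltonian defined by~$A$. We call a finite product of such operators a {\em{Hamiltonian evolution}}. Taking logarithms near the identity, one sees that the Hamiltonian evolutions form the identity component of the group of approximately local automata in the norm topology.

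Consider the polar decomposition
\[ S = U\, |S| \qquad \text{with} \qquad |S| = (S^T S)^{\frac{1}{2}} \:. \]
By functional calculus, $U |S|^s$ with~$s \in [0,1]$ is a path of approximately local automata. The operator~$U$ is orthogonal and symplectic, so it commutes with~$J$. It is therefore a unitary element of the $C^*$-algebra~$\mathfrak{A}(E)$ of approximately local complex linear operators on~$E \otimes \C$. Embedding each~$E_x \otimes \C$ into~$\ell^2(\mathbb{N})$, we obtain~$\mathfrak{A}(E) \subset \mathfrak{A}_d$. The union of these algebras over all systems is dense in~$\mathfrak{A}_d$, because the compact matrix blocks of an operator of finite range can be truncated with uniformly small error.

\begin{Def}
The {\bf{winding number}} of~$S$ is the class~$w(S) = [U] \in K_1(\mathfrak{A}_d)$. According to Theorem~\ref{thmroe}, we regard it as an integer, which is zero if~$d$ is even.
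\end{Def}

\begin{Prp} \label{prpw}
The winding number is additive, locally constant in the norm topology, unchanged by adding ancillas, and zero on circuits. Moreover, $w(S)=0$ if and only if~$S$ is stably a Hamiltonian evolution. For odd~$d$, every integer is the winding number of an approximately local automaton.
\end{Prp}
\begin{proof}
The polar decomposition is norm continuous, and ancillas do not change the class of~$U$. Additivity follows because~$SS'$ is joined to~$UU'$ by a path. For a layer, $U$ is block diagonal and thus has a block diagonal logarithm of norm at most~$\pi$. Hence~$w$ vanishes on circuits. Since~$K_1$ commutes with direct limits, $w(S)=0$ means that~$U$ is stably in the identity component of the unitary group of some~$\mathfrak{A}(E')$. This is the case if and only if~$S$ is stably a Hamiltonian evolution. The last statement is contained in Theorem~\ref{thmroe}.
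\end{proof}

\subsection{The Winding Numbers of the Generators}
Translation invariant local operators are matrices of Laurent polynomials. We evaluate them on the torus~$\T^d$ and denote the variable dual to~$t$ by~$z$. An $\eps$-form~$\psi$ then gives a family of nondegenerate hermitian matrices, after multiplication by~$i$ if~$\eps=-1$. Let~$V_\pm$ be their positive and negative spectral bundles. For even~$d$ we set
\[ s(\psi) = \int \big( [V_+] - [V_-] \big) \:. \]
If~$d>0$, the triviality of~$V_+ \oplus V_-$ implies that
\begin{equation} \label{half}
\int [V_\pm] = \pm \frac{1}{2}\: s(\psi) \:.
\end{equation}
The compressions~$g_\pm$ of a translation invariant isometry~$g$ to~$V_\pm$ are invertible. Their classes in~$K^1(\T^d)$ do not change if~$V_+ \oplus V_-$ is replaced by another orthogonal decomposition into a positive and a negative bundle, because these decompositions form a connected set. For odd~$d$ we set
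\[ s(g) = \int \big( [g_+] - [g_-] \big) \:. \]
If~$S$ is an automaton, then~$V_\pm$ are the eigenspaces of~$J$. Compressing the path~$U|S|^s$ shows that~$w(S)$ is one of the two numbers~$\int [S_\pm]$.

\begin{Lemma} {\bf{(doubling)}} \label{lemmadouble}
Let~$g$ be a translation invariant isometry of~$H^{-\eps}(E)$ on~$\Z^{d-1}$, with~$d$ even. Then
\[ s \big( \Sigma(g X_0 g^{-1}) \big) = \pm 2\, s(g) \:. \]
\end{Lemma}
\begin{proof}
After complexification, the substitution~$p \mapsto ip$ and~$v \mapsto iv$ transforms the hermitian forms for~$\eps=-1$ into those for~$\eps=1$, up to an overall sign. We may thus assume that~$\eps=1$. The proof of Lemma~\ref{lemmachain} applies pointwise on the torus to every complex splitting. Hence we may deform the symbol of~$g$ continuously through complex isometries. By polar decomposition, we arrange that it is unitary, so that~$g = g_+ \oplus g_-$. The operator~$X_0$ exchanges the two eigenspaces of~$J$. Therefore, setting~$\gamma = g_+ g_-^{-1}$ (or its inverse, depending on the labeling of the eigenspaces), we obtain
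\[ g X_0 g^{-1} = \begin{pmatrix} a & b \\ b & -a \end{pmatrix} \qquad \text{with} \qquad a = \frac{\gamma+\gamma^{-1}}{2} \:, \quad b = \frac{\gamma - \gamma^{-1}}{2i} \:. \]
Substituting~$\tilde{u} = zu$ in~\eqref{Qdef}, the symbol of~$2\,\Sigma(g X_0 g^{-1})$ becomes
\[ h(\gamma, z) = \begin{pmatrix} b\, |1+z|^2 & (\bar{z}-1) - a\, (\bar{z}+1) \\ (z-1) - a\,(z+1) & -b \end{pmatrix} . \]

First let~$\gamma$ be a complex number of modulus one. Then~$h$ is a hermitian $2 \times 2$-matrix on~$\T^2$ with determinant~$-4$. The Chern number of its positive eigenline is, up to sign, the degree of the map~$\T^2 \rightarrow S^2$ given by the direction of its traceless part. The off-diagonal entry vanishes exactly at~$z=1$, $\gamma = \pm i$, and both zeros are nondegenerate. At these two points, the difference of the diagonal entries has opposite signs. Thus each pole of~$S^2$ has a single regular preimage, and the degree is~$\pm 1$. The positive eigenline therefore has the class~$1 \pm [\gamma] \times [z]$ in~$K^0(\T^2)$.

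In the general case, $V_+$ is obtained from this eigenline by inserting the unitary matrix~$\gamma$. By naturality of the external product, $[V_+]$ differs from a trivial class by~$\pm [\gamma] \times [z]$. Hence~$\int [V_+] = \pm \int [\gamma] = \pm s(g)$, and~\eqref{half} gives the result.
\end{proof}

\begin{Prp} \label{prpgen}
If~$d \equiv 3 \bmod 4$, then~$w(g_d) = \pm 2^{(d-3)/2}$.
\end{Prp}
\begin{proof}
The isometry~$g_{2j+1}$ multiplies the spectral bundles~$V_\pm$ of~$\psi_{2j}$ by~$z$ and is the identity on the complement. Its compressions thus have the classes~$[V_\pm] \times [z]$, so that~$s(g_{2j+1}) = \pm s(\psi_{2j})$. Since~$s(\psi_0)=1$, Lemma~\ref{lemmadouble} gives inductively~$s(\psi_{2j}) = \pm 2^j$. For~$d=2j+1$, we conclude from~\eqref{half} that~$w(g_d) = \pm 2^{j-1}$.
\end{proof}

\section{The Classification} \label{secclass}
We can now combine the algebraic results of Section~\ref{secforms} with the invariant of Section~\ref{secwind}.

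\subsection{Strictly Local Automata}
\begin{Thm} {\bf{(classification)}} \label{thmmain}
Let~$d \geq 1$. Two Gaussian automata on~$\Z^d$ differ stably by a circuit if and only if they have the same winding number. The image of the injective homomorphism~$w : \G_d \rightarrow \Z$ is
\[ w(\G_d) = \begin{cases} \Z & \text{if~$d=1$} \\ 2^{(d-3)/2}\, \Z & \text{if~$d \equiv 3 \bmod 4$} \\ 0 & \text{otherwise} \:. \end{cases} \]
A generator is the shift of one mode if~$d=1$, and the automaton~$g_d$ in~\eqref{generators} if~$d \equiv 3 \bmod 4$.
\end{Thm}
\begin{proof}
By Proposition~\ref{prpw}, $w$ is a homomorphism on~$\G_d$. If~$d \geq 2$, then~$\mathcal{P}_d=0$ by~\eqref{surj} and Proposition~\ref{prpK}. Hence~$\G_d$ is a quotient of~$U^-_d$. According to Proposition~\ref{prpcyclic}, it is trivial unless~$d \equiv 3 \bmod 4$, in which case it is generated by~$[g_d]$. Proposition~\ref{prpgen} then gives the image of~$w$. As~$w(g_d) \neq 0$, it also shows that~$w$ is injective.

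If~$d=1$, then~$U^-_1=0$, so that~$\G_1 = \mathcal{P}_1$ is a quotient of~$K_1(\A_1) \cong \Z$. The shift has the symbol~$z$ and thus winding number~$\pm 1$. Hence~$w$ maps a cyclic group onto~$\Z$ and is an isomorphism.
\end{proof}

Together with Proposition~\ref{prpw}, this yields the following result.
\begin{Corollary} \label{corham}
A Gaussian automaton is stably a Hamiltonian evolution if and only if it is stably a circuit.
\end{Corollary}

\subsection{Approximately Local Automata}
\begin{Thm} {\bf{(approximation)}} \label{thmapprox}
An approximately local automaton~$S$ is stably a norm limit of Gaussian automata if and only if~$w(S) \in w(\G_d)$. This holds for every~$S$ if~$d$ is even or~$d \leq 3$. In every odd dimension~$d \geq 5$, there is a translation invariant~$S$ for which it fails.
\end{Thm}
\begin{proof}
The condition is necessary because~$w$ is locally constant. Conversely, let~$S_0$ be a Gaussian automaton with~$w(S_0)=w(S)$. By Proposition~\ref{prpw}, $S_0^{-1} S$ is stably a finite product of operators~$e^{JA}$. We approximate each~$A$ by a symmetric local operator and write the latter as a finite sum of symmetric block diagonal operators. The Lie--Trotter formula, which converges in norm for bounded operators, then exhibits~$e^{JA}$ as a norm limit of circuits. This proves the equivalence.

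For even~$d$ we have~$w=0$, and for~$d=1,3$ we have~$w(\G_d)=\Z$. If~$d \geq 5$ is odd, then~$1 \notin w(\G_d)$, whereas Theorem~\ref{thmroe} provides a translation invariant unitary with winding number one.
\end{proof}

\subsection{The Generator in Three Dimensions}
We finally write out the automaton~$g_3$. Let~$x,y,z$ be the translations in the three lattice directions, and set~$c = (x+x^{-1})/2$ and~$e = (x-x^{-1})/2$. Then~\eqref{generators} gives
\[ \psi_2 = \frac{1}{2} \begin{pmatrix} -e\, (2+y+y^{-1}) & (1-y^{-1}) + c\, (1+y^{-1}) \\ -(1-y) - c\, (1+y) & e \end{pmatrix} . \]
This matrix is anti-hermitian and has determinant one, so its inverse is again a matrix of Laurent polynomials. Acting on the positions and momenta of two modes per site,
\[ g_3 = \begin{pmatrix} \frac{1}{2}\, (z+1) & (z-1)\, \psi_2^{-1} \\[0.3em] \frac{1}{4}\, (z-1)\, \psi_2 & \frac{1}{2}\, (z+1) \end{pmatrix} . \]
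By Theorem~\ref{thmmain}, every Gaussian automaton on~$\Z^3$, periodic or not, is stably the product of a power of~$g_3$ and a circuit.

This example also explains why strict locality leaves room for a nonzero winding number. In each plane, the form~$\psi_2$ defines a symplectic subspace with a strictly local projection, and~$g_3$ moves this subspace to the next plane. The complex structure obtained from the polar decomposition of~$\psi_2$ has tails and defines a band with Chern number~$\pm 1$. Such a band does not admit a basis of compactly supported Wannier functions (see~\cite{read}), but the automaton only needs the symplectic subspace to be local. In higher dimensions the same mechanism is available only for~$d \equiv 3 \bmod 4$, and by Lemma~\ref{lemmadouble} every two additional dimensions cost a factor of two. Our results concern Gaussian gates. Whether~$g_3$ remains nontrivial if non-Gaussian gates are admitted is a different question, which is not addressed here.

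\end{document}
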